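# A short proof of the limit theorems for norms of a random point in an $\ell_p^n$-ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabluchko, Prochno and Thäle proved Gaussian, exponential and Gumbel limit theorems for the norms of a uniform random point in the $\ell_p^n$-ball. We give a short, self-contained proof of all three. Earlier proofs write the point as a ratio of dependent quantities and analyse their joint fluctuations. We instead multiply the point by an independent scalar, which makes its coordinates independent, and cancel that scalar by dividing two characteristic functions. The covariance appears directly in closed form. The same argument shows that the three limits are mutually independent.

## 1. The theorem

Fix $0<p\le\infty$, with $1/\infty=0$. Let $Z$ be uniform on $B_p^n=\{y\in\mathbb R^n:\|y\|_p\le1\}$. Dependence on $n$ is usually suppressed, and $\Rightarrow$ denotes convergence in distribution as $n\to\infty$.

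For $p=\infty$, let $\xi$ be uniform on $[-1,1]$. For $p<\infty$, let $\xi$ have density
$$
\frac K2\,e^{-|s|^p/p},\qquad K=\frac1{p^{1/p}\,\Gamma(1+1/p)}.
$$
The moments $M(q)=\mathbb E|\xi|^q$ are
$$
M(q)=p^{q/p}\,\frac{\Gamma(\frac{q+1}p)}{\Gamma(\frac1p)}\quad(p<\infty),\qquad M(q)=\frac1{q+1}\quad(p=\infty),
$$
the first by the substitution $v=s^p/p$. For $0<q,r<\infty$ put
$$
\kappa(q,r)=\frac1{qr}\left(\frac{M(q+r)}{M(q)M(r)}-1\right)=
\begin{cases}
\dfrac1{qr}\left(\dfrac{\Gamma(\frac1p)\,\Gamma(\frac{q+r+1}p)}{\Gamma(\frac{q+1}p)\,\Gamma(\frac{r+1}p)}-1\right),&p<\infty,\\[3ex]
\dfrac1{q+r+1},&p=\infty.
\end{cases}
$$
For $p<\infty$, the identity $\Gamma(a+1)=a\Gamma(a)$ gives $M(q+p)=(q+1)M(q)$, and so
$$
M(p)=1,\qquad \kappa(q,p)=1/p. \tag{1}
$$

**Theorem 1** (Kabluchko, Prochno and Thäle [9, Theorem 1.1]).

**(a)** *For $q_1,\dots,q_d\in(0,\infty)$,*
$$
N_n:=\sqrt n\left(n^{1/p-1/q_j}\frac{\|Z\|_{q_j}}{M(q_j)^{1/q_j}}-1\right)_{j=1}^d\Rightarrow N,
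$$
*where $N$ is centred Gaussian with covariances $c_{jk}=\kappa(q_j,q_k)-1/p$.*

**(b)** *$E_n:=n(1-\|Z\|_p)\Rightarrow E$, where $E$ is exponential with mean $1$.*

**(c)** *Let $p<\infty$, and put $\ell=p\log n$, $b_n=\log(K\ell^{1/p-1})$ and $A_n=\ell+b_n$. Then*
$$
G_n:=n^{1/p}\ell^{1-1/p}\|Z\|_\infty-A_n\Rightarrow G,\qquad \mathbb P(G\le x)=e^{-e^{-x}}.
$$

The statement differs from that in [9] in three respects.

* **Range.** In [9] it is assumed that $p,q_j\ge1$ and $q_j\ne p$. We need neither restriction.
* **Covariance.** Besides the closed form above, [9] gives a four-term formula. In our notation it is $\kappa(q_j,q_k)+\kappa(p,p)-\kappa(q_j,p)-\kappa(q_k,p)$, with the last three terms read as $0$ if $p=\infty$. By (1), this equals $c_{jk}$.
* **A misprint.** The statement of (c) in the 2017 arXiv text of [9] has the centring $\ell-b_n$, while its proof yields $\ell+b_n$. The latter is correct. The two agree for $p=1$, and their difference diverges for $p>1$.

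The large deviation principles in [9] are separate results and are not treated here.

## 2. Earlier proofs and what is new

The case $d=1$ of (a) is due to Schmuckenschläger [16]. The proof of Theorem 1 in [9] starts from the representation of Schechtman and Zinn [15] and Rachev and Rüschendorf [14]:
$$
Z\overset d=U^{1/n}\,Y/\|Y\|_p .
$$
Here $Y$ has independent coordinates distributed as $\xi$, and $U$ is an independent uniform variable on $[0,1]$. For (a), it applies the central limit theorem jointly to the numerators and the denominator. It then uses Skorokhod's representation theorem, expands the ratio, and simplifies the resulting four-term covariance. For (c), it quotes norming constants from extreme value theory.

Later work extends the result in several directions.

* Prochno, Thäle and Turchi [13, Theorem 4.4] treat more general radial laws. They also prove the representation, by polar integration with respect to the cone measure.
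* For $d=1$, the paper [10] treats all $0<p,q<\infty$, using the related ratio representation of [2].
* Johnston and Prochno [7] give a Berry–Esseen bound.

Skorokhod's theorem can be replaced by Slutsky's lemma, as in [8], or by the multivariate delta method, as is done for a related statistic in [1]. This gives the simplest earlier proof that I know. It still needs the representation, the joint law of numerator and denominator, and the expansion of their ratio. Fourier methods for conditioned sums, such as those of Cromwell and Venker [4], handle non-homogeneous constraints but require decay estimates for oscillatory integrals.

**The new proof.** We never form the ratio. A single one-dimensional integral shows that $Y=R\cdot n^{1/p}Z$ has independent coordinates for a suitable scalar $R$ independent of $Z$. Each log-norm of $Y$ is then the corresponding log-norm of $n^{1/p}Z$ plus the *independent* term $\log R$. An independent summand is removed by dividing characteristic functions. This division is the source of the term $-1/p$ in the covariance.

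| | Ratio proof, with the delta method | This proof |
|---|---|---|
| Geometric input | Schechtman–Zinn representation | $\operatorname{vol}(rD)=r^n\operatorname{vol}(D)$ and the integral (2) |
| Joint limit of $\lVert Y\rVert_q$ and $\lVert Y\rVert_p$ | needed | not needed |
| Covariance | assembled from four terms, then simplified | read off as $\kappa-1/p$ |
| The cube | separate case | the case $R=1$ |

The only limit theorems we use are the central limit theorem for i.i.d. vectors of finite variance, Slutsky's lemma and Lévy's continuity theorem [5]. The last says that if characteristic functions converge pointwise to a function continuous at $0$, then the laws converge weakly to a law with that characteristic function.

Section 4 adds that the three limits hold jointly and are independent. For the pair $(N,G)$, this is stated without a detailed proof in a remark in Section 4 of [9].

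**Credit for the ingredients.** The individual devices are classical. What is new, to my knowledge, is their use to prove Theorem 1.

* Writing a unimodal density as a mixture of uniform densities goes back to Khinchine (see [5, §V.9]). The same integral is the usual way to compute the volume of $B_p^n$ [12, Chapter 1].
* Independent factorisations appear in limit theorems for random simplices [6] and for projections of the cube [11]. In [11] the quotient is still handled by a joint analysis of numerator and denominator.
* Part (b) and the Gumbel calculation for independent variables are standard. We write them out in full.

## 3. Proof of Theorem 1

### Part (b)

Since $\operatorname{vol}(rB_p^n)=r^n\operatorname{vol}(B_p^n)$, for $0\le s\le n$ we have
$$
\mathbb P(E_n\ge s)=\mathbb P(\|Z\|_p\le1-s/n)=(1-s/n)^n\to e^{-s}.
$$

### A random dilation makes the coordinates independent

Put $X=n^{1/p}Z$, which is uniform on $D=n^{1/p}B_p^n$.

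**Lemma.** *There is a random variable $R>0$, independent of $X$, such that the coordinates of $Y=RX$ are independent copies of $\xi$.*

*Proof.* For $p=\infty$ take $R=1$. Otherwise let $R$ have density proportional to $r^{n+p-1}e^{-nr^p/p}$ on $(0,\infty)$. Given $R=r$, the vector $Y$ has density $r^{-n}\mathbf 1_{rD}/\operatorname{vol}(D)$. Hence the density of $Y$ at $y$ is proportional to
$$
\int_{n^{-1/p}\|y\|_p}^\infty n\,r^{p-1}e^{-nr^p/p}\,dr=e^{-\|y\|_p^p/p}=\prod_{m=1}^ne^{-|y_m|^p/p}. \tag{2}
$$
This proves the lemma. ∎

### Part (a)

For $0<q<\infty$ and $y\neq0$ put
$$
L_q(y)=\sqrt n\,\log\frac{\|y\|_q}{(nM(q))^{1/q}},\qquad L=(L_{q_1},\dots,L_{q_d}),\qquad \rho=\sqrt n\,\log R .
$$
By homogeneity,
$$
L_q(Y)=L_q(X)+\rho,\qquad\text{with $\rho$ independent of $X$}. \tag{3}
$$

*The limit of $L(Y)$.* Let $h_q(s)=\frac1q\big(|s|^q/M(q)-1\big)$ and $S_q=n^{-1/2}\sum_{m=1}^nh_q(Y_m)$. The variables $h_q(\xi)$ are centred, and their covariances are $\kappa(q,r)$ by definition. In particular $S_q$ is bounded in probability, so
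$$
L_q(Y)=\frac{\sqrt n}q\log\Big(1+\frac{qS_q}{\sqrt n}\Big)=S_q+o_{\mathbb P}(1). \tag{4}
$$
The central limit theorem now gives, for any choice of finite exponents,
$$
L(Y)\Rightarrow\mathcal N\big(0,(\kappa(q_j,q_k))_{j,k}\big). \tag{5}
$$

*The limit of $\rho$.* For $p<\infty$, take $q=p$ in (3). By (1) and (5), $L_p(Y)\Rightarrow\mathcal N(0,1/p)$. By (1) and part (b), $L_p(X)=\sqrt n\log\|Z\|_p\to0$ in probability. Therefore
$$
\rho\Rightarrow\mathcal N(0,1/p). \tag{6}
$$
This also holds for $p=\infty$, where $\rho=0$.

*Division.* Fix $t\in\mathbb R^d$ and put $\tau=t_1+\dots+t_d$. By (6), $\mathbb Ee^{i\tau\rho}\to e^{-\tau^2/(2p)}\neq0$. So (3) and (5) give, for large $n$,
$$
\mathbb Ee^{i\langle t,L(X)\rangle}
=\frac{\mathbb Ee^{i\langle t,L(Y)\rangle}}{\mathbb Ee^{i\tau\rho}}
\longrightarrow\exp\Big(-\frac12\sum_{j,k}t_jt_k\Big(\kappa(q_j,q_k)-\frac1p\Big)\Big).
$$
By Lévy's theorem, $L(X)\Rightarrow N$. The $j$th coordinate of $N_n$ is
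$$
\sqrt n\,\big(e^{L_{q_j}(X)/\sqrt n}-1\big)=L_{q_j}(X)+o_{\mathbb P}(1),
$$
so $N_n\Rightarrow N$.

### Part (c)

Put $H(y)=\ell^{1-1/p}\|y\|_\infty-A_n$, so that $G_n=H(X)$. Fix $x\in\mathbb R$. Then $H(Y)\le x$ if and only if every $|Y_m|$ is at most
$$
u_n=\ell^{1/p}\Big(1+\frac{b_n+x}\ell\Big).
$$
Since $b_n=O(\log\ell)$, we have $u_n\sim\ell^{1/p}$ and $u_n^p/p=\log n+b_n+x+o(1)$. By l'Hôpital's rule,
$$
\mathbb P(|\xi|>u)=K\int_u^\infty e^{-s^p/p}\,ds\sim Ku^{1-p}e^{-u^p/p}\qquad(u\to\infty).
$$
Hence
$$
n\,\mathbb P(|\xi|>u_n)\sim K\ell^{1/p-1}e^{-b_n-x}=e^{-x}, \tag{7}
$$
and $\mathbb P(H(Y)\le x)=\big(1-\mathbb P(|\xi|>u_n)\big)^n\to e^{-e^{-x}}$.

Finally, (6) gives $R^{-1}-1=O_{\mathbb P}(n^{-1/2})$, so
$$
H(X)-H(Y)=(R^{-1}-1)\big(H(Y)+A_n\big)=O_{\mathbb P}\big(n^{-1/2}\log n\big). \tag{8}
$$
Thus $G_n\Rightarrow G$. This completes the proof of Theorem 1. ∎

**Remark.** The division step uses only two properties of the $q$-norms: homogeneity and the limit (5). It therefore proves a general rule. Let $F_n:\mathbb R^n\setminus\{0\}\to(0,\infty)$ be measurable, with $F_n(ry)=rF_n(y)$ for $r>0$. If $\sqrt n\log F_n(Y)\Rightarrow\mathcal N(0,\sigma^2)$, then $\sigma^2\ge1/p$ and
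$$
\sqrt n\log F_n(X)\Rightarrow\mathcal N(0,\sigma^2-1/p).
$$
Nothing is assumed about the joint law of $F_n(Y)$ and $\|Y\|_p$, which is the input the ratio proof needs.

## 4. The three limits are independent

This section is not needed for Theorem 1.

**Theorem 2.** *For $p<\infty$, $(N_n,E_n,G_n)\Rightarrow(N,E,G)$, where $N$, $E$ and $G$ are independent. For $p=\infty$, $(N_n,E_n)\Rightarrow(N,E)$, where $N$ and $E$ are independent.*

*Proof.* Let $p<\infty$. We insert an indicator into the characteristic function, a device used by Chow and Teugels [3] for sums and maxima of independent variables.

Fix $t\in\mathbb R^d$ and $x\in\mathbb R$. Put $W=\sum_jt_jh_{q_j}(\xi)$, $\sigma^2=\mathbb EW^2$ and $I_n=\mathbf 1\{|\xi|>u_n\}$. By the Cauchy–Schwarz inequality, dominated convergence and (7),
$$
\big|\mathbb E\big[(e^{iW/\sqrt n}-1)I_n\big]\big|\le n^{-1/2}\big(\mathbb E[W^2I_n]\big)^{1/2}(\mathbb EI_n)^{1/2}=o(1/n).
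$$
Therefore
$$
\mathbb E\big[e^{iW/\sqrt n}(1-I_n)\big]=\mathbb Ee^{iW/\sqrt n}-\mathbb EI_n+o(1/n)=1-\frac{\sigma^2/2+e^{-x}+o(1)}n .
$$
Taking $n$th powers and using (4), we get
$$
\mathbb E\big[e^{i\langle t,L(Y)\rangle}\mathbf 1\{H(Y)\le x\}\big]\to e^{-\sigma^2/2}\,\mathbb P(G\le x).
$$
By (8) and the continuity of the Gumbel distribution function, we may replace $H(Y)$ by $H(X)$ here. The new indicator is a function of $X$, so we can divide by $\mathbb Ee^{i\tau\rho}$ exactly as before:
$$
\mathbb E\big[e^{i\langle t,L(X)\rangle}\mathbf 1\{H(X)\le x\}\big]\to\mathbb Ee^{i\langle t,N\rangle}\;\mathbb P(G\le x).
$$
By Lévy's theorem, for every $x$ the conditional law of $L(X)$ given $H(X)\le x$ converges to the law of $N$. Hence $(L(X),H(X))\Rightarrow(N,G)$, with $N$ and $G$ independent.

Now fix $s\ge0$ and let $n>s$. Conditionally on $E_n\ge s$, the point $X$ is uniform on $(1-s/n)D$, which is the law of $(1-s/n)X$. Replacing $X$ by $(1-s/n)X$ changes each $L_q(X)$ by $\sqrt n\log(1-s/n)\to0$. It changes $H(X)$ by $-(s/n)(H(X)+A_n)$, which tends to $0$ in probability. So the conditional law of $(L(X),H(X))$ given $E_n\ge s$ converges to the law of $(N,G)$ for every $s$.

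Since $\mathbb P(E_n\ge s)\to e^{-s}$ and $N_n=L(X)+o_{\mathbb P}(1)$, the claim follows. For $p=\infty$, use the same conditioning argument with $H$ omitted. ∎

## References

1. D. Alonso-Gutiérrez, J. Martín Goñi, J. Prochno, *Limit theorems for the distance between two random points in $l_p^n$-balls*, arXiv:2512.24367.
2. F. Barthe, O. Guédon, S. Mendelson, A. Naor, *A probabilistic approach to the geometry of the $\ell_p^n$-ball*, Ann. Probab. 33 (2005), 480–513.
3. T. L. Chow, J. L. Teugels, *The sum and the maximum of i.i.d. random variables*, Proc. Second Prague Symposium on Asymptotic Statistics, North-Holland, 1979, 81–92.
4. J. Cromwell, M. Venker, *A central limit theorem for random variables under a constraint*, arXiv:2611.08446.
5. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
6. J. Grote, Z. Kabluchko, C. Thäle, *Limit theorems for random simplices in high dimensions*, arXiv:1708.00471.
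7. S. G. G. Johnston, J. Prochno, *Berry–Esseen bounds for random projections of $\ell_p^n$-balls*, arXiv:1911.00695.
8. M. Juhos, Z. Kabluchko, J. Prochno, *Limit theorems for mixed-norm sequence spaces with applications to volume distribution*, arXiv:2209.08937.
9. Z. Kabluchko, J. Prochno, C. Thäle, *High-dimensional limit theorems for random vectors in $\ell_p^n$-balls*, Commun. Contemp. Math. 21 (2019); arXiv:1709.09470.
10. Z. Kabluchko, J. Prochno, C. Thäle, *High-dimensional limit theorems for random vectors in $\ell_p^n$-balls. II*, arXiv:1906.03599.
11. G. Paouris, P. Pivovarov, J. Zinn, *A central limit theorem for projections of the cube*, Probab. Theory Related Fields 159 (2014), 701–719.
12. G. Pisier, *The Volume of Convex Bodies and Banach Space Geometry*, Cambridge University Press, 1989.
13. J. Prochno, C. Thäle, N. Turchi, *Geometry of $\ell_p^n$-balls: classical results and recent developments*, arXiv:1808.10435.
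14. S. T. Rachev, L. Rüschendorf, *Approximate independence of distributions on spheres and their stability properties*, Ann. Probab. 19 (1991), 1311–1337.
15. G. Schechtman, J. Zinn, *On the volume of the intersection of two $L_p^n$ balls*, Proc. Amer. Math. Soc. 110 (1990), 217–224.
16. M. Schmuckenschläger, *CLT and the volume of intersections of $\ell_p^n$-balls*, Geom. Dedicata 85 (2001), 189–195.
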